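\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Curvature moments approach to chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence of curvature integrals is attached to the geodesic deviation equation (GDE). They are shown to be the moments of a probability measure. The Kolmogorov--Sinai entropy is expressed exactly through this measure, also when the admissible region has a boundary. For real analytic systems the integrals give a decreasing sequence of bounds which converges to the entropy. Necessary and sufficient curvature criteria for the Anosov property and for the absence of conjugate points are obtained. The Freire--Ma\~n\'e inequality is improved.
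\end{abstract}

\section{Introduction}

One would like to read the instability of a mechanical system from its Lagrangian, without solving the equations of motion. The criterion of Toda, Brumer and Duff \cite{Toda} tries to do this with the Hessian of the potential. The geometric approach, which goes back to Krylov \cite{Krylov}, uses the curvature $K$ of the Jacobi metric. Szcz\c{e}sny and Dobrowolski \cite{SD} solved the GDE for slowly varying $K$. They found growth at the rate $\sqrt{-K}$ for $K<0$ and oscillation with frequency $\sqrt K$ for $K>0$. Their expansion requires $K$ to keep its sign, their criterion is local, and they left the influence of the boundary of the admissible region open.

The known global bounds concern regions without boundary. In nonpositive curvature the mean adiabatic rate is a lower bound for the entropy \cite{OS}. In the absence of conjugate points the mean curvature is nonpositive \cite{Hopf}, and it bounds the entropy from above \cite{FM}. These estimates are not exact in general. Eberlein's criterion for the Anosov property \cite{Eb} is exact, but it needs the solutions of the GDE along all geodesics. A boundary excludes the Anosov property and forces conjugate points \cite{PP}.

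Two other methods allow a boundary. Casetti, Clementi and Pettini \cite{CCP} estimate the Lyapunov exponent from the mean and variance of the curvature, using a stochastic model for many degrees of freedom. Oeri and Goluskin \cite{OG} obtain convergent rigorous bounds, but for the exponent of the most unstable trajectory and not for the entropy. Salasnich and Sattin \cite{SS} recently stressed that, statistical approximations apart, the GDE predicts nothing until a trajectory has been computed.

In this article we remove that need for real analytic systems. We construct a probability measure $\nu$ on the curvature axis whose moments are explicit phase space averages. The entropy $h$ and the mean number $\rho$ of conjugate points per unit time satisfy
\begin{equation}\label{main}
h+i\pi\rho=d\,\lim_{\eta\downarrow0}\left(\int\frac{d\nu(k)}{i\eta-k}\right)^{-1/2},
\end{equation}
where $d$ is the number of components of the GDE. Nothing is assumed about the sign of $K$, its rate of change or the boundary. For analytic systems the moments determine $\nu$ and give bounds which converge to $h$. The condition of negative curvature, applied to $\nu$, becomes necessary and sufficient for the Anosov property.

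The tools come from the theory of ergodic Schr\"odinger operators and from the moment problem \cite{Akh}. The expansion of the Floquet exponent in Korteweg--de Vries integrals, the Thouless formula and the half-plane mapping properties of that exponent are known \cite{JM,CS,Kot}. Lemmas \ref{thouless} and \ref{expansion} are versions of these facts, proved here in the form we need. For twist maps, entropy was related to such operators by Knill \cite{Knill}. The results which, to our knowledge, are new are Theorems \ref{exact}--\ref{twosided}.

Section 2 defines the curvature integrals. Section 3 sums the adiabatic expansion and proves the theorems. Section 4 gives examples and discusses the limits of the method.

\section{Deviation equation and its curvature integrals}

\subsection{Two forms of the GDE}

Consider the Lagrangian $\frac12g(\dot q,\dot q)-V(q)$ on a manifold of dimension $N\ge2$, with $g$ and $V$ smooth. Let $E$ be a regular value of the energy and $\Sigma$ a compact component of the energy surface. Its projection ${\cal D}_E$ is the admissible region. In a parallel orthonormal frame along a trajectory the deviation $y\in\mathbb R^d$ obeys
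\begin{equation}\label{gde}
\ddot y+K(t)y=0,
\end{equation}
with $K$ symmetric. We treat two forms of this equation together.

\smallskip\noindent{\bf (A) Newtonian form.} Here $t$ is the time, $d=N$ and
\[
Ky=R(y,\dot q)\dot q+\nabla_y\operatorname{grad}V .
\]
The measure $\mu$ is the normalized microcanonical measure. This form is regular on $\partial{\cal D}_E$.

\smallskip\noindent{\bf (B) Jacobi form,} for $\partial{\cal D}_E=\emptyset$. Here $t$ is the arc length of $\hat g=2(E-V)g$, $d=N-1$, and $Ky=\hat R(y,u)u$ for $y$ orthogonal to the unit tangent $u$. The measure $\mu$ is the normalized Liouville measure of $\hat g$. Every geodesic flow on a closed manifold is of this form.

\smallskip
Let $h$ be the entropy of $\mu$ per unit of $t$. By Pesin's formula \cite{Pesin} it is the $\mu$-average of the sum of the positive Lyapunov exponents. Equation (\ref{gde}) has the same nonzero exponents as the flow on $\Sigma$, since the directions of the flow and of changing energy contribute zero. The exponents come in opposite pairs, so $h$ is the average of the sum of the $d$ largest ones.

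An instant is conjugate to $0$ if a nonzero solution of (\ref{gde}) vanishes at both. Count the conjugate instants in $(0,T)$ with multiplicity, average over $\mu$ and divide by $T$. The limit as $T\to\infty$ is denoted by $\rho$. Its existence is proved below.

\subsection{Curvature integrals}

Write $\av F=d^{-1}\int\tr F\,d\mu$ and define symmetric matrices
\begin{equation}\label{rec}
U_1=-\tfrac12K,\qquad U_{j+1}=-\tfrac12\Big(\dot U_j+\sum_{a=1}^{j-1}U_aU_{j-a}\Big).
\end{equation}
The derivatives are evaluated by the equations of motion, so $\tr U_j$ is an explicit function on $\Sigma$. Put $a_j=\av{U_{2j-1}}$ and define the {\it curvature moments} $c_j$ by the formal identity
\begin{equation}\label{cj}
\sum_{j\ge0}c_jz^{-j}=\Big(1+\sum_{j\ge1}a_jz^{-j}\Big)^{-2}.
\end{equation}
Total derivatives have zero average. Hence $a_1=-\frac12\av K$, $a_2=-\frac18\av{K^2}$ and $a_3=\frac1{32}\av{\dot K^2-2K^3}$. With
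\[
\sigma^2=\av{K^2}-\av K^2,\qquad \Theta=\av{\dot K^2}-2\av{K^3}+2\av K\av{K^2}
\]
we get
\begin{equation}\label{first}
c_0=1,\quad c_1=\av K,\quad c_2=c_1^2+\frac{\sigma^2}4,\quad c_3=c_1^3+\frac{c_1\sigma^2}2-\frac\Theta{16}.
\end{equation}
We denote by $\cL$ the linear functional on polynomials with $\cL(k^j)=c_j$.

\subsection{The index form and the boundary}

Let $\cI(y)=\int(|\dot y|^2-(Ky,y))\,dt$ and
\[
k_*=\sup\frac{-\cI(y)}{\int|y|^2dt}.
\]
The supremum is over all trajectories and all nonzero compactly supported $y\in H^1$. Thus $k_*$ is the supremum of the Dirichlet eigenvalues of $d^2/dt^2+K$ on all trajectory segments. It does not exceed the maximum of the eigenvalues of $K$ on $\Sigma$.

\begin{lemma}\label{index}
{\rm i)} There are no conjugate points if and only if $k_*\le0$.

{\rm ii)} In case {\rm (B)} the flow is Anosov if and only if $k_*<0$.

{\rm iii)} In case {\rm (A)}, if $\partial{\cal D}_E\ne\emptyset$ then $k_*>0$.
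\end{lemma}

\begin{proof}
i) By the Morse index theorem, the number of positive Dirichlet eigenvalues on $[0,T]$ equals the number of conjugate instants in $(0,T)$.

ii) Let $\chi_R$ equal $1$ on $[-R,R]$ and fall linearly to $0$ at $\pm2R$. For a bounded solution $y$ of (\ref{gde}), integration by parts gives
\begin{equation}\label{cut}
\cI(\chi_Ry)=\int\dot\chi_R^2|y|^2dt=O(1/R).
\end{equation}
If $k_*<0$ this forces $y=0$. A closed manifold without conjugate points and without nonzero bounded normal Jacobi fields has an Anosov flow \cite{Eb}.

Conversely, an Anosov geodesic flow on a closed manifold has no conjugate points \cite{Kl}, so $k_*\le0$. The stable and unstable splitting gives a Green function of $d^2/dt^2+K$ bounded by $Ce^{-c|t-t'|}$, uniformly over all geodesics. The spectra of these operators on $L^2(\mathbb R)$ therefore avoid a fixed neighbourhood of $0$, and $k_*<0$.

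iii) Start a trajectory at rest on the boundary. Then $y=\dot q$ is a bounded solution with $y(0)=0$ and $\dot y(0)=-\operatorname{grad}V\ne0$. Let $y_R=\chi_Ry$ for $t\ge0$ and $y_R=0$ for $t<0$. As in (\ref{cut}), $\cI(y_R)\to0$. For a fixed test function $\varphi$ with $\varphi(0)=\dot y(0)$ and large $R$, the bilinear form is $\cI(y_R,\varphi)=-|\dot y(0)|^2$. If $\cI$ were nonnegative, this would contradict the Cauchy--Schwarz inequality.
\end{proof}

\section{Summation of the adiabatic expansion}

The adiabatic expansion of (\ref{gde}) breaks down where the curvature vanishes. We therefore study
\begin{equation}\label{shift}
\ddot y+(K-z)y=0,\qquad z\in\mathbb C,
\end{equation}
which is adiabatic for large positive $z$, and then return to $z=0$.

\subsection{Growth rate for shifted curvature}

Let $A_z(x,T)$ be the $2d\times2d$ matrix which sends $(y,\dot y)(0)$ to $(y,\dot y)(T)$ along the trajectory of $x\in\Sigma$. Put
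\[
L_T(z)=\frac1T\int\log\|\Lambda^dA_z(x,T)\|\,d\mu(x),\qquad L(z)=\lim_{T\to\infty}L_T(z).
\]
The limit exists by subadditivity, and $L(0)=h$. Let $\cN_T$ be the counting measure of the Dirichlet eigenvalues of $d^2/dt^2+K$ on $[0,T]$, averaged over $\mu$ and divided by $T$. Fix $z_0>k_*$.

\begin{lemma}\label{thouless}
The measures $\cN_T$ converge vaguely to a measure $\cN$ with $\max\supp\cN=k_*$ and $\int(1+|k|)^{-1}d\cN<\infty$. For every $z\in\mathbb C$,
\begin{equation}\label{th}
0\le L(z)=L(z_0)+\int\log\left|\frac{z-k}{z_0-k}\right|d\cN(k).
\end{equation}
\end{lemma}

\begin{proof}
Each $L_T$ is subharmonic, and it is nonnegative because $\det A_z=1$. The sequence $L_{2^j}$ decreases, so $L$ is subharmonic. With $\omega^2=1+|z|+\sup\|K\|$, the norm $(\omega^2|y|^2+|\dot y|^2)^{1/2}$ grows at a rate at most $\omega$. Hence the $L_T$ with $T\ge2$ are locally uniformly bounded, and $L(z)=O(1+|z|^{1/2})$.

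Let $B_z$ be the block of $A_z$ which sends $\dot y(0)$ to $y(T)$. The zeros of the entire function $\det B_z$ are the Dirichlet eigenvalues, with multiplicity. So
\[
u_T(z)=\frac1T\int\log|\det B_z|\,d\mu\le L_T(z)
\]
is subharmonic with Riesz measure $\cN_T$.

Let $z\notin(-\infty,k_*]$ and $T\ge2$. We claim that solutions of (\ref{shift}) satisfy
\begin{equation}\label{dn}
|\dot y(0)|+|\dot y(T)|\le C(z)\,(|y(0)|+|y(T)|),
\end{equation}
with $C(z)$ independent of $x$ and $T$. Subtract from $y$ a smooth function with the same end values, supported within distance $1$ of the ends. The Dirichlet resolvent has norm at most $1/\operatorname{dist}(z,(-\infty,k_*])$. This bounds $\|y\|_{L^2}$ by the end values. The equation then bounds $\|\ddot y\|_{L^2}$, and (\ref{dn}) follows.

The vectors $(y(0),\dot y(0),y(T),\dot y(T))$ form a space of dimension $2d$. In the basis normalized by $(y(0),\dot y(0))$, its Pl\"ucker coordinates are, up to sign, the minors of $A_z$. In the basis normalized by $(y(0),y(T))$ they are bounded, by (\ref{dn}). The change of basis has determinant $\pm\det B_z$. Therefore $\|\Lambda^dA_z\|\le C'(z)|\det B_z|$, and $u_T\to L$ off $(-\infty,k_*]$.

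Subharmonic functions which are locally uniformly bounded above and converge almost everywhere to a finite limit converge in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Hor}. Thus $\cN_T$ converges to the Riesz measure $\cN$ of $L$, which is supported in $(-\infty,k_*]$. Formula (\ref{th}) and the integrability of $(1+|k|)^{-1}$ are the Hadamard representation of a subharmonic function of order less than one \cite[Chapter 4]{HK}.

Finally let $k<k_*$. For some $T_0$ there is a nonempty open set $O\subset\Sigma$ on which the top eigenvalue on $[0,T_0]$ exceeds $k$. Test functions on disjoint subintervals give $\cN_{rT_0}([k,k_*])\ge\mu(O)/T_0$ for every integer $r\ge1$. Hence $\cN([k,k_*])>0$.
\end{proof}

\subsection{Adiabatic expansion}

\begin{lemma}\label{expansion}
As $z\to+\infty$ there is the asymptotic expansion
\[
L(z)\sim d\sqrt z\,\Big(1+\sum_{j\ge1}a_jz^{-j}\Big).
\]
\end{lemma}

\begin{proof}
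Put $z=\kappa^2$ and $\cR(X)=\dot X+X^2+K-\kappa^2$. For $J\ge1$ let
\[
W=\kappa+\sum_{j=1}^JU_j\kappa^{-j},\qquad\delta=\kappa^{-J}.
\]
By (\ref{rec}), $\cR(W)=O(\delta)$ uniformly on $\Sigma$. Since $\cR(W\pm\delta)=\cR(W)\pm2\delta W+\delta^2$, for large $\kappa$ we have $\cR(W+\delta)>0>\cR(W-\delta)$.

Let $U$ solve $\cR(U)=0$ with $U(0)=W(0)$. Then $W-\delta<U<W+\delta$ for all $t\ge0$. Indeed, at a first instant with $(W+\delta-U)v=0$, $v\ne0$, the derivative of $((W+\delta-U)v,v)$ would equal $(\cR(W+\delta)v,v)>0$, which is impossible. The lower barrier is treated in the same way.

Let $\dot Y=UY$, $Y(0)=I$. For large $\kappa$ we have $\|Y^{-1}(t)\|\le e^{-\kappa t/2}$. In the variables $(y,\dot y-Uy)$ the transfer matrix is
\[
\begin{pmatrix}Y&0\\0&Y^{-\top}\end{pmatrix}
\begin{pmatrix}I&\int_0^TY^{-1}Y^{-\top}dt\\0&I\end{pmatrix}.
\]
The second factor and the change of variables are bounded, together with their inverses, uniformly in $T$. So $\log\|\Lambda^dA_z\|=\int_0^T\tr U\,dt+O(1)$, and
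\[
L(\kappa^2)=d\av W+O(\kappa^{-J}).
\]

It remains to show that $\av{U_{2j}}=0$. Let $W_\pm$ be the full formal series $W$ taken at $\pm\kappa$, and put $D=W_+-W_-$ and $S=W_++W_-$. Subtracting the two Riccati equations gives $\dot D=-\frac12(SD+DS)$. Hence
\[
\tr S=-\frac d{dt}\log\det\frac D{2\kappa}.
\]
Every coefficient of $\tr S=2\sum\tr U_{2j}\,\kappa^{-2j}$ is therefore a total derivative.
\end{proof}

\subsection{Exact formula for the entropy}

All roots and logarithms below are principal branches.

\begin{theorem}\label{exact}
For every smooth system of the form {\rm (A)} or {\rm (B)} there is a probability measure $\nu$ on $\mathbb R$ with moments $\int k^jd\nu=c_j$ and with the following properties. Put $m(z)=\int(z-k)^{-1}d\nu(k)$.

{\rm i)} Formula {\rm (\ref{main})} holds, and $d\Re m(i\eta)^{-1/2}$ decreases to $h$ as $\eta\downarrow0$.

{\rm ii)} $\max\supp\nu=k_*$.

{\rm iii)} If there are no conjugate points, then
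\begin{equation}\label{harm}
h=d\left(\int\frac{d\nu(k)}{|k|}\right)^{-1/2},
\end{equation}
where the integral may be infinite.
\end{theorem}

\begin{proof}
On $\mathbb C\setminus(-\infty,k_*]$ define the holomorphic function
\[
\Phi(z)=L(z_0)+\int\log\frac{z-k}{z_0-k}\,d\cN(k).
\]
Its real part $L$ is harmonic, nonnegative and nonconstant, hence positive. For $\Im z>0$ we have $\Im\Phi=\int\arg(z-k)\,d\cN>0$. Thus $\Phi$ maps the upper half-plane into the first quadrant. The function
\[
m=d^2/\Phi^2
\]
therefore maps it into the lower half-plane, and $m$ is positive on $(k_*,\infty)$. By Lemma \ref{expansion} and (\ref{cj}),
\begin{equation}\label{masym}
m(z)\sim\sum_{j\ge0}c_jz^{-j-1}\qquad(z\to+\infty).
\end{equation}

Nevanlinna's representation gives $-m'(z)=C+\int(z-k)^{-2}d\nu(k)$, with $C\ge0$ and $\nu\ge0$ supported in $(-\infty,k_*]$. Since $m(+\infty)=0$, we have $C=0$ and $m(z)=\int(z-k)^{-1}d\nu$. Suppose the moments of order less than $j$ are finite and equal to $c_0,\dots,c_{j-1}$. Then (\ref{masym}) gives
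\[
\int k^j\frac z{z-k}\,d\nu\to c_j\qquad(z\to+\infty).
\]
Monotone convergence on $k\le0$ and bounded convergence on $k>0$ show that the $j$-th moment is $c_j$.

i) We have $\Phi=d\,m^{-1/2}$. By (\ref{th}),
\[
\Re\Phi(i\eta)-h=\frac12\int\log\Big(1+\frac{\eta^2}{k^2}\Big)d\cN(k).
\]
This is finite and decreases to $0$ as $\eta\downarrow0$. In particular $\cN(\{0\})=0$. Dominated convergence gives $\Im\Phi(i\eta)\to\pi\cN((0,\infty))$. As all supports lie below $k_*$, we also have $\cN((0,\infty))=\lim\cN_T((0,\infty))$. By the Morse index theorem this limit is $\rho$.

ii) Suppose $\supp\nu\subset(-\infty,k']$ with $k'<k_*$. Off this half-line $m$ is holomorphic and omits $(-\infty,0]$. So $d\Re m^{-1/2}$ is harmonic there, and it equals $L$ off the real axis. Then $\cN$ vanishes on $(k',\infty)$, contrary to Lemma \ref{thouless}.

iii) Now $k_*\le0$. By (\ref{th}) and monotone convergence, $L(\epsilon)\downarrow h$ as $\epsilon\downarrow0$. At the same time $m(\epsilon)\uparrow\int|k|^{-1}d\nu$.
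\end{proof}

By Lemma \ref{index}, the geodesic flow is Anosov exactly when $\supp\nu\subset(-\infty,0)$. A boundary always gives $\nu$ some mass at positive curvature.

\subsection{Convergence for analytic systems}

We now turn (\ref{main}) into bounds which use finitely many moments. Let $P_0=1,P_1,\dots$ be the orthonormal polynomials of $\cL$, and put
\[
Q_j(z)=\cL\left(\frac{P_j(z)-P_j(k)}{z-k}\right).
\]
For $\Im z>0$ and $n\ge1$ the Weyl disc of the moment problem \cite{Akh} is
\[
\Delta_n(z)=\Big\{w:\ \sum_{j=0}^n|P_j(z)w-Q_j(z)|^2\le-\frac{\Im w}{\Im z}\Big\}.
\]
It depends only on $c_1,\dots,c_{2n}$. The terms $j=0,1$ show that it lies in the open lower half-plane. If $\nu$ consists of $r$ atoms, the $P_j$ exist only for $j<r$. Then $c_0,\dots,c_{2r}$ determine $\nu$, and we set $\Delta_n(z)=\{m(z)\}$ for $n\ge r$. Define
\begin{equation}\label{hn}
h_n=d\,\inf_{\eta>0}\ \max_{w\in\Delta_n(i\eta)}\Re w^{-1/2}.
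\end{equation}

\begin{theorem}\label{analytic}
For every smooth system of the form {\rm (A)} or {\rm (B)}, $h_1\ge h_2\ge\dots\ge h$. If $g$ and $V$ are real analytic, then:

{\rm i)} $\nu$ is the only positive measure with moments $c_j$.

{\rm ii)} $h_n\to h$. Thus a set of trajectories of positive measure has a positive Lyapunov exponent if and only if $\inf h_n>0$.

{\rm iii)} $k_*\le-b$ if and only if
\begin{equation}\label{hankel}
\big(-c_{i+j+1}-b\,c_{i+j}\big)_{i,j=0}^n\ge0\quad\mbox{for all }n.
\end{equation}
In particular, there are no conjugate points if and only if {\rm (\ref{hankel})} holds with $b=0$. In case {\rm (B)} the flow is Anosov if and only if {\rm (\ref{hankel})} holds for some $b>0$.
\end{theorem}

\begin{proof}
We have
\[
\int\frac{P_j(k)}{z-k}\,d\nu=P_j(z)m(z)-Q_j(z),\qquad\int\frac{d\nu}{|z-k|^2}=-\frac{\Im m(z)}{\Im z}.
\]
Bessel's inequality gives $m(z)\in\Delta_n(z)$. The same is true for any other positive measure with these moments. The discs are nested, so Theorem \ref{exact} i) gives the first assertion.

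Now let the data be analytic. Parallel transport defines an analytic flow on a compact bundle of orthonormal frames. Hence $K(t)$ extends holomorphically to a strip $|\Im t|<\tau\le1$, with $\tau$ and a bound for $\|K\|$ independent of the trajectory. Use Nagumo's norms
\[
\|F\|_j=\sup\,(\tau-|\Im t|)^j\|F(t)\|.
\]
Cauchy's estimate gives $\|\dot F\|_{j+1}\le e(j+1)\|F\|_j$, and clearly $\|FG\|_{a+b+1}\le\|F\|_a\|G\|_b$. Since $\sum_{a=1}^{j-1}a!\,(j-a)!\le j!$, induction in (\ref{rec}) yields
\[
\|U_j\|_j\le C_0^j\,j!,\qquad C_0=\max(2,\sup\|K\|).
\]
So $|a_j|\le C_1^j(2j)!$. Expand (\ref{cj}) as a sum over the compositions $j=j_1+\dots+j_r$ and use $\prod(2j_i)!\le(2j)!$. This gives $|c_j|\le C_2^j(2j)!$, and a bound of the same form for $\int(k_*-k)^jd\nu$. Therefore, for some $\epsilon_0>0$,
\begin{equation}\label{tail}
\int\exp\big(\epsilon_0\sqrt{k_*-k}\big)\,d\nu(k)<\infty .
\end{equation}

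It follows that {\it polynomials are dense in $L^2((1+k^2)\nu)$}. To see this, substitute $k=k_*-\xi^2$ and spread the measure evenly over both signs of $\xi$. The new measure has an exponential moment. If $f$ is orthogonal to all polynomials in $\xi$, the Fourier transform of $f$ times this measure is holomorphic in a strip and flat at $0$. So $f=0$. Even functions are then approximated by even polynomials, which are polynomials in $k$.

i) We may assume that $\supp\nu$ is infinite. For $\Im z>0$,
\[
\Big(\sum_{j=0}^n|P_j(z)|^2\Big)^{-1}=\min_{\deg p<n}\int|1-(z-k)p(k)|^2d\nu .
\]
By density this tends to $0$. Each $w\in\Delta_n(z)$ has $|w|\le1/\Im z$, so the triangle inequality gives
\[
\operatorname{diam}\Delta_n(z)\le\frac2{\Im z}\Big(\sum_{j=0}^n|P_j(z)|^2\Big)^{-1/2}\to0.
\]
The moments thus determine $m$, and hence $\nu$.

ii) For each fixed $\eta$ we get $\lim h_n\le d\Re m(i\eta)^{-1/2}$. Let $\eta\downarrow0$.

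iii) Condition (\ref{hankel}) says that $\int(-k-b)p^2d\nu\ge0$ for all real polynomials $p$. By density it extends to the indicator function of $(-b,\infty)$. It is therefore equivalent to $\supp\nu\subset(-\infty,-b]$. Now apply Theorem \ref{exact} ii) and Lemma \ref{index}.
\end{proof}

For $n=0$ and $b=0$, condition (\ref{hankel}) is the Hopf--Green inequality $\av K\le0$.

\subsection{Systems without conjugate points}

Here (\ref{harm}) gives simpler bounds, of Gauss and Gauss--Radau type. Let $p$ run over the real polynomials of degree less than $n$, and put
\[
\alpha_n=\sup_p\cL(2p+kp^2),\qquad h_n^+=d\,\alpha_n^{-1/2}.
\]
If $k_*\le-b<0$, put also
\[
\beta_n=\inf_p\cL\Big(2p+kp^2+\frac{(1+kp)^2}b\Big),\qquad h_n^-=d\,\beta_n^{-1/2}.
\]
In negative curvature one can take for $-b$ the maximum of the sectional curvature. Both extrema are found by solving linear equations.

\begin{theorem}\label{twosided}
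Let a smooth system have no conjugate points.

{\rm i)} The numbers $h_n^+$ decrease and $h\le h_n^+$. If $k_*\le-b<0$, the numbers $h_n^-$ increase and $h_n^-\le h$.

{\rm ii)} We have $h_1^+=d\sqrt{-\av K}$. If $\sigma>0$, then $\Theta>0$ and
\begin{equation}\label{improved}
h^2\le(h_2^+)^2=d^2\Big(-\av K-\frac{\sigma^4}\Theta\Big).
\end{equation}

{\rm iii)} For analytic data $h_n^+\to h$. If moreover $k_*\le-b<0$, then $h_n^+-h_n^-=O(n^{-2\gamma})$ for some $\gamma>0$.
\end{theorem}

\begin{proof}
i) Integrate the identity
\[
\frac1{|k|}=2p+kp^2+\frac{(1+kp)^2}{|k|}\qquad(k<0)
\]
and use (\ref{harm}). If $\nu$ has an atom at $0$, then $h=0$ and the upper bound is trivial.

ii) Put $s_j=(-1)^jc_j$. The value $\alpha_1=1/s_1$ is immediate. For $n=2$ we maximize $2(p_0+s_1p_1)-(Gp,p)$, where
\[
G=\begin{pmatrix}s_1&s_2\\s_2&s_3\end{pmatrix}\ge0 .
\]
By (\ref{first}), $16\det G=s_1\Theta-\sigma^4$. Hence $\Theta>0$. If $\det G>0$, the maximum is
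\[
\frac{s_3-2s_1s_2+s_1^3}{\det G}=\frac\Theta{s_1\Theta-\sigma^4}.
\]
If $\det G=0$, the supremum is infinite, because $s_2\ne s_1^2$ and so $(1,s_1)$ is not in the range of $G$. Both cases give (\ref{improved}).

iii) Approximate $f=1/(\epsilon-k)$ by polynomials in $L^2((1+k^2)\nu)$. This gives
\[
\lim\alpha_n\ge\int(2f+kf^2)\,d\nu\ge m(\epsilon).
\]
Letting $\epsilon\downarrow0$ proves that $h_n^+\to h$.

For the rate, note that $\beta_n-\alpha_n\le b^{-1}\cL((1+kp)^2)$ for every admissible $p$. We construct a suitable $p$. Put $\xi^2=-k-b$, so that $\xi$ is real on $\supp\nu$. By (\ref{tail}) we can fix $\epsilon>0$ with $\int\cosh^2(\pi\epsilon\xi/2)\,d\nu<\infty$. Expand
\[
\cos\Big(\epsilon\xi\log\frac{1+w}{1-w}\Big)=\sum_{j\ge0}g_j(k)\,w^{2j},\qquad|w|<1 .
\]
Each $g_j$ is a real polynomial in $k$ of degree at most $j$. For real $\xi$ the left side is bounded by $\cosh(\pi\epsilon\xi/2)$. The same bound holds for its Fej\'er means
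\[
f_n(k)=\sum_{j=0}^n\Big(1-\frac j{n+1}\Big)g_j(k).
\]
At $k=0$ the left side is $\cosh(\gamma\log\frac{1+w}{1-w})$ with $\gamma=\epsilon\sqrt b$. This function has nonnegative coefficients and is asymptotic to $\frac12 4^\gamma(1-w^2)^{-\gamma}$ as $w\uparrow1$. By Karamata's Tauberian theorem \cite[XIII.5]{Fel}, $f_n(0)\ge cn^\gamma$ with $c>0$. Define $p$ by $1+kp=f_n/f_n(0)$. Then $\beta_n-\alpha_n=O(n^{-2\gamma})$, and $\alpha_n\ge\alpha_1>0$ gives the claim.
\end{proof}

In case (B) the bound $h\le h_1^+$ is the inequality of Freire and Ma\~n\'e \cite{FM}. Inequality (\ref{improved}) is strictly stronger for every smooth metric without conjugate points whose curvature is not constant. For an analytic negatively curved metric, $h_n^-$ eventually exceeds the Osserman--Sarnak bound $d\av{\sqrt{-K}}$ whenever that bound is not already exact.

\section{Instability in examples}

{\it Example 1.} If $K=k_0I$ is constant, then $\Phi(z)=d\sqrt{z-k_0}$ and $\nu$ is the point mass at $k_0$. Formula (\ref{main}) gives $h=d\sqrt{-k_0}$ for $k_0<0$, and $h=0$, $\pi\rho=d\sqrt{k_0}$ for $k_0>0$. These are the two adiabatic regimes of \cite{SD}.

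\medskip\noindent{\it Example 2.} On a closed surface, $\av\cdot$ of a function of position is its area average, $K$ is the Gauss curvature and $\av{\dot K^2}=\frac12\av{|\nabla K|^2}$. If there are no conjugate points and $K$ is not constant, (\ref{improved}) reads
\[
h^2\le-\frac{2\pi\chi}{\rm Area}-\frac{(\av{K^2}-\av K^2)^2}{\frac12\av{|\nabla K|^2}-2\av{K^3}+2\av K\av{K^2}},
\]
where $\chi$ is the Euler characteristic and the denominator is positive. The sign of $K$ may change. On the torus the right side would be negative, which recovers Hopf's theorem.

\medskip\noindent{\it Example 3.} Take the H\'enon--Heiles potential
\[
V=\tfrac12r^2+q_1^2q_2-\tfrac13q_2^3,\qquad r^2=q_1^2+q_2^2,
\]
and the bounded admissible region at $0<E<1/6$. The Jacobi curvature is positive everywhere and diverges at the boundary, so the sign criterion detects no instability. In form (A) we have $K=I+S$, where $S$ is traceless and $S^2=4r^2I$. The measure $\mu$ is uniform in the position and in the direction of the velocity. With a bar denoting the area average over ${\cal D}_E$, (\ref{first}) gives
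\[
c_1=1,\qquad c_2=1+\overline{r^2},\qquad c_3=1+3\,\overline{r^2}-\tfrac12\,\overline{(E-V)} .
\]
Every $c_j$ is a polynomial in $E$ and in area averages of monomials. By Theorem \ref{analytic} these averages determine the entropy through (\ref{hn}).

\medskip\noindent{\it Example 4.} Analyticity cannot be replaced by smoothness in Theorem \ref{analytic} i) and iii). {\bf There are two smooth metrics on a closed surface with the same moments $c_j$, of which one is Anosov and the other has conjugate points.}

Let $k_T$ be defined like $k_*$, using segments of length $T$ only. The functions $\chi_j=\cos\pi(t/T-j/2)$, restricted to $|t-jT/2|\le T/2$, satisfy $\sum\chi_j^2=1$ and $\sum\dot\chi_j^2=\pi^2/T^2$. Hence $\sum\cI(\chi_jy)=\cI(y)+\pi^2T^{-2}\int|y|^2$, and
\begin{equation}\label{loc}
k_T\le k_*\le k_T+\pi^2/T^2 .
\end{equation}

Take a smooth family $g_s$, $0\le s\le1$, of metrics on the hyperbolic plane, all hyperbolic outside a disc $D$. Let $g_0$ be hyperbolic and let $g_1$ contain a spherical cap larger than a hemisphere. By (\ref{loc}), $k_*(s)$ is continuous. It starts at $-1$ and ends positive, so it has a first zero $s_0$.

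At $s_0$ there are no conjugate points, so all geodesics minimize. A geodesic which is in $D$ at $t=0$ therefore has $K=-1$ outside a fixed time interval. By compactness, along one such geodesic $\Gamma$ the spectrum of $d^2/dt^2+K$ reaches $0$. The essential spectrum is $(-\infty,-1]$, so there is an $L^2$ solution $y>0$ of (\ref{gde}), proportional to $e^{-t}$ for large $t$.

Draw the hyperbolic line perpendicular to $\Gamma$ at $\Gamma(t_1)$. The two ends of $\Gamma$ are distinct, so for large $t_1$ the half-plane beyond this line misses $D$ and $\Gamma((-\infty,t_1))$. Place the mirror image of $D$ in that half-plane. Along the resulting symmetric geodesic, the even extension of $y$ about $t_1$ has $\cI=2y(t_1)\dot y(t_1)<0$. The plane with two discs thus has conjugate points. This persists for some $s<s_0$, where $k_*(s)<0$. Fix this $s$, and fix $T$ with $k_*(s)+\pi^2/T^2<0$.

Now take a closed hyperbolic surface of sufficiently large injectivity radius. Insert the two discs in the position just described. This metric has conjugate points. Alternatively, insert them so far apart that no geodesic segment of length $T$ in the universal cover meets two lifted discs. Then $k_T\le k_*(s)$, and by (\ref{loc}) and Lemma \ref{index} this metric is Anosov. The two surfaces consist of isometric pieces, so all their curvature integrals agree.

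\medskip
We close with the limits of the method. When there are conjugate points, and in particular when there is a boundary, the bounds $h_n$ approach the entropy from above only, and we have no rate for them. A finite number of these bounds can show that the entropy is small, but not that it is positive. So we do not prove that the H\'enon--Heiles system has positive entropy. Two-sided bounds at finite order are obtained here only for Anosov systems, and they use a known value of $b$.

\end{document}
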